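\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pg}{\mathrm{pg}}

\title{Counting plane graphs on point sets with small hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane graph on a finite planar point set is a collection of noncrossing segments joining its points. We prove that $n$ points in general position, of which $o(n)$ lie on the convex hull, always support at least $(12+8\sqrt2)^{n-o(n)}$ plane graphs. The base $12+8\sqrt2=23.313\ldots$ is optimal, and replaces the base $12.24$ obtained by Chen, Saini, Sheffer, and Zhang. The same argument determines the optimal base when the edges carry any positive weight. Our main tool is a sliding procedure which constructs plane graphs with nearly prescribed out-degrees.
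\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\geq3$ points in the plane. Throughout, point sets are in \emph{general position}, meaning that no three points are collinear. A \emph{plane graph} on $P$ is a set of segments with endpoints in $P$, any two of which meet at most in a common endpoint. We write $\pg(P)$ for the number of such graphs, and call the vertices of the convex hull of $P$ its \emph{hull points}.

For example, four points in convex position support $48$ plane graphs, since exactly one pair of their six segments cross. If one of the four points lies inside the triangle formed by the others, then nothing crosses and there are $64$ plane graphs. Aichholzer, Hackl, Huemer, Hurtado, Krasser, and Vogtenhuber \cite{AHHHKV} proved that convex position minimizes $\pg(P)$ for every $n$. By work of Flajolet and Noy \cite{FN}, this minimum is $\Theta(n^{-3/2}(6+4\sqrt2)^n)$, where $6+4\sqrt2=11.656\ldots$.

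The problem we consider is how small $\pg(P)$ can be when $P$ has few hull points. Place $n-1$ points on a convex arc, and add one point which sees the whole arc from outside. The resulting set has a triangular hull. Each of the $n-1$ segments at the added point can be inserted or deleted freely, so the base of the exponential doubles to $12+8\sqrt2$. It has remained open whether a set with a small hull can have a smaller base \cite{Prasad,LMS,CSSZ}. The best lower bound in the literature is due to Chen, Saini, Sheffer, and Zhang \cite{CSSZ}, who show that $\pg(P)=\Omega(12.24^n)$ when there are $O(n/\log n)$ hull points.

We close this gap, and do so for a weighted count. For $\lambda>0$ define
\[
\pg_\lambda(P):=\sum_G\lambda^{|G|}
\qquad\text{and}\qquad
\gamma_\lambda:=(1+\lambda)^2\bigl(\sqrt\lambda+\sqrt{1+\lambda}\bigr)^2,
\]
where $G$ ranges over the plane graphs on $P$ and $|G|$ is the number of edges. Thus $\pg_1=\pg$ and $\gamma_1=12+8\sqrt2$.

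\begin{theorem}\label{main}
For all $\lambda,\varepsilon>0$ there is a constant $C$ such that every set $P$ of $n$ points with $h$ hull points satisfies
\[
\log\pg_\lambda(P)\geq(\log\gamma_\lambda-\varepsilon)n-Ch.
\]
\end{theorem}

\begin{corollary}\label{main-cor}
Fix $\lambda>0$ and let $3\leq h(n)\leq n$. The minimum of $\pg_\lambda(P)$ over sets of $n$ points with $h(n)$ hull points is $\gamma_\lambda^{\,n+o(n)}$ if and only if $h(n)=o(n)$. In particular, sets with $o(n)$ hull points have $\Omega(23.31^n)$ plane graphs.
\end{corollary}

These statements determine the exponential growth rate. They do not identify the minimizing set for a given $n$, and we make no attempt to estimate the error term.

The factor of two in the example came from switching edges on and off. In a general point set, the edges which may be switched depend on the rest of the graph. We therefore assign each edge to one of its endpoints and record only how many edges each point receives. A compression argument bounds $\pg_\lambda(P)$ from below in terms of the degree sequences which occur. The geometric work is to show that enough sequences do occur.

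\begin{remark}
The bound in \cite{CSSZ} comes from a charging scheme which controls the expected number of isolated vertices in a random plane graph, a method also used for upper bounds by Sharir and Sheffer \cite{SS}. Our proof does not use this statistic. It does borrow three other ideas. The lists in Section \ref{degrees} are the successive boundaries in a canonical ordering, in the sense of de Fraysseix, Pach, and Pollack \cite{FPP}. Paths pulled taut around prescribed points were used by Kupavskii, Volostnov, and Yarovikov \cite{KVY} to bound the number of partial triangulations. Finally, Lemma \ref{compression} is an elementary case of the shifting of colored simplicial complexes; see \cite{BN,BFS}.
\end{remark}

Section \ref{prelim} fixes coordinates and introduces a parameter $\kappa$ which measures the convex arcs inside a triangle. In Section \ref{degrees} we construct plane graphs with nearly prescribed degrees, and in Section \ref{counting} we use them to count the plane graphs in a triangle for which $\kappa$ is small. Section \ref{dissections} shows that any triangle can be cut into boundedly many triangles in which $\kappa$ is small on average. We combine these results in Section \ref{last}, which also contains the matching upper bound.

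\section{Triangles and arcs}\label{prelim}

From now on a \emph{triangle} has its corners in $P$. For a triangle $\Delta$ and a set $U\subset P$, let $U_\Delta$ denote the set of points of $U$ in the interior of $\Delta$. We write $\NN=\{0,1,2,\dots\}$.

\begin{definition}
An \emph{arc} over a side $XY$ of $\Delta$ is a set $K\subset P_\Delta$ such that $K\cup\{X,Y\}$ is in convex position. For each of the three sides, take the largest size of an arc over that side which is contained in $U$. Let $\kappa(\Delta,U)$ be the least of these three numbers, and set $\kappa(\Delta):=\kappa(\Delta,P)$.
\end{definition}

It is convenient to send one corner to infinity. If $\Delta$ has corners $X,Y,S$, then the projective map given in barycentric coordinates by
\[
aX+bY+cS\ \longmapsto\ \Bigl(\frac{b}{a+b},\ \frac{-c}{a+b}\Bigr)
\]
takes $\Delta\setminus\{S\}$ to the half-strip below a segment. It preserves segments and crossings, and segments ending at $S$ become downward vertical rays. We say that a triangle is in \emph{standard position} when it is drawn in this way, as the half-strip below a nonvertical segment $XY$ with $X$ on the left. The points of $P_\Delta\cup\{X,Y\}$ then have distinct $x$-coordinates. Any smaller triangle with corner $S$ is in standard position in the same coordinates.

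List a finite set of points from left to right. As usual, the set is a \emph{cap} if the slopes between consecutive points decrease, and a \emph{cup} if they increase. We identify a cap with the polygonal path through its points. Subsets of caps are caps, and a cap and a cup share at most two points. The definitions give the following description of arcs.

\begin{observation}\label{arcs}
Let $\Delta$ be in standard position and let $K\subset P_\Delta$. Then $K$ is an arc
\begin{enumerate}
\item[(1)] over $XY$ if and only if $\{X\}\cup K\cup\{Y\}$ is a cup;
\item[(2)] over $YS$ if and only if $K\cup\{Y\}$ is a cap;
\item[(3)] over $XS$ if and only if $\{X\}\cup K$ is a cap.
\end{enumerate}
\end{observation}

\section{Plane graphs with prescribed degrees}\label{degrees}

In this section $\Delta$ is a triangle in standard position. Its interior points are $p_1,\dots,p_m$, where $m\geq1$, numbered from \emph{right to left}. We also put $p_{m+1}:=X$. Let $E_j$ be the set of segments joining $p_j$ to one of $S,Y,p_1,\dots,p_{j-1}$.

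Fix $w\in\NN^m$. Our aim is to find a plane graph with about $w_j+2$ edges in each set $E_j$. Two quantities control the error. First, let
\[
D_j:=\sum_{k=1}^j(w_k-1)\qquad\text{for }0\leq j\leq m.
\]
Second, for a nonempty cap $\Pi\subset P_\Delta$, let $\Pi^\downarrow$ be the set of points of $P_\Delta$ on or vertically below the path $\Pi$, excluding the rightmost point of $\Pi$. Define
\[
s(\Pi):=|\Pi|-1+\sum_{p_k\in\Pi^\downarrow}(w_k-1).
\]
Let $\beta$ be the maximum of $s(\Pi)$ over the nonempty arcs $\Pi$ over $YS$, and set
\begin{equation}\label{Lambda}
\Lambda:=\beta+\max_{0\leq j\leq m}D_j.
\end{equation}
A single point is an arc with $s=0$, so $\beta$ and $\Lambda$ are nonnegative integers.

\begin{theorem}\label{degree-thm}
There is a plane graph $G\subset E_1\cup\dots\cup E_m$ such that $|G\cap E_j|\leq w_j+2$ for all $j$ and
\[
\sum_{j=1}^m\bigl(w_j+2-|G\cap E_j|\bigr)\leq\Lambda+1.
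\]
\end{theorem}

To prove this we begin with a combinatorial object having the required degrees, and adjust it until it can be drawn with straight edges. The object uses infinitely many symbols $Y_1,Y_2,\dots$, called \emph{copies}, all located at the point $Y$.

\begin{definition}\label{lists}
Given $t\in\NN^m$, define lists $F_0,\dots,F_m$, with entries indexed from $0$, as follows.
\begin{enumerate}
\item[$\bullet$] Set $F_0:=(S,Y_1,Y_2,\dots)$.
\item[$\bullet$] The \emph{window} of $p_j$ consists of the entries of $F_{j-1}$ with indices $t_j,t_j+1,\dots,t_j+w_j+1$. All but the first and last of these are its \emph{inner} entries.
\item[$\bullet$] Step $j$ forms $F_j$ from $F_{j-1}$ by replacing the $w_j$ inner entries with the single entry $p_j$. Thus $p_j$ has index $t_j+1$ in $F_j$.
\end{enumerate}
Finally, the window of $p_{m+1}=X$ is all of $F_m$, and all its entries other than $S$ are inner.
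\end{definition}

Every symbol in these lists other than $S$ is an inner entry of exactly one window. Two symbols have the same relative order in all lists which contain both, so we may simply say that one \emph{precedes} the other. The next fact holds because a symbol which survives a step is not an inner entry at that step.

\begin{observation}\label{order}
Suppose that $v$ belongs to both $F_{j-1}$ and $F_j$, and that $v'$ is in the window of $p_j$. If $v'$ precedes $v$ then $p_j$ precedes $v$. If $v$ precedes $v'$ then $v$ precedes $p_j$.
\end{observation}

A \emph{link} is a pair $(p_i,v)$, where $1\leq i\leq m+1$ and $v\neq S$ is in the window of $p_i$. If the $x$-coordinate of $p_j$ is strictly between those of $p_i$ and $v$, then $v$ belongs to $F_j$. We call such a point $p_j$ a \emph{lower point} of the link if it precedes $v$, and an \emph{upper point} otherwise. The \emph{roof} $R(p_i,v)$ is the upper convex hull of $p_i$, $v$, and the lower points. It is a cap from $p_i$ to $v$. Its vertices other than its two ends are its \emph{bends}.

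\begin{definition}\label{admissible}
The vector $t$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A)] The upper points of each link lie strictly above its roof.
\item[(B)] For each $j\leq m$ there is a cap $\Pi_j\subset P_\Delta\cup\{X\}$ with rightmost point $p_j$ such that
\begin{enumerate}
\item[(B1)] $\Pi_j\cup R(p_j,v)$ is a cap for every inner entry $v$ of the window of $p_j$;
\item[(B2)] if $X\notin\Pi_j$ then $t_j\leq s(\Pi_j)$.
\end{enumerate}
\item[(C)] $t_j+D_j\leq\Lambda$ for each $j\leq m$.
\end{enumerate}
We always set $\Pi_{m+1}:=\{X\}$, so that (B1) also holds for $j=m+1$.
\end{definition}

The zero vector is admissible. Indeed, in this case there are no upper points, and we may take $\Pi_j=\{p_j\}$. We will increase $t_j$ by one whenever $p_j$ is a bend of some roof, and call this operation \emph{sliding} $p_j$.

For example, suppose that $\{p_2,p_1,Y\}$ is a cap and $w=(0,1)$. When $t=(0,0)$ the windows of $p_1$ and $p_2$ are $(S,Y_1)$ and $(S,p_1,Y_1)$, and $p_1$ is a bend of $R(p_2,Y_1)$. Sliding $p_1$ changes the windows to $(Y_1,Y_2)$ and $(S,Y_1,p_1)$. Now $p_1$ is an upper point of $(p_2,Y_1)$, in agreement with its actual position. The cost is that $p_1$ has lost an edge, since its window contains two copies of $Y$.

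The following lemma compares the roofs which meet at a bend.

\begin{lemma}\label{bend}
Assume (A), and let $c$ be a bend of some roof. For all links $(z,c)$ and $(c,f)$, the last slope of $R(z,c)$ is strictly greater than the first slope of $R(c,f)$.
\end{lemma}

\begin{proof}
Suppose $c$ is a bend of $R(y,v)$, so that $c$ precedes $v$. Let $\ell^-$ and $\ell^+$ be the lines through the segments of this roof immediately to the left and right of $c$. The whole roof lies on or below both lines, and $\ell^-$ has the greater slope.

Let $u$ be the vertex of $R(z,c)$ adjacent to $c$. We claim that $u$ is on or below $\ell^-$. Suppose it is strictly above, so that $u\neq y$.
\begin{enumerate}
\item[$\bullet$] If $u$ is to the right of $y$, then $u$ precedes $v$. This follows from Observation \ref{order} when $u=z$, and otherwise from the fact that $u$ precedes $c$. So $u$ is a lower point of $(y,v)$, and cannot be above $\ell^-$.
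\item[$\bullet$] If $u$ is to the left of $y$, then $c$ survives the step at which $y$ is inserted. Since $c$ precedes $v$, it precedes $y$ by Observation \ref{order}. So $y$ is an upper point of $(z,c)$. But $y$ is on or below $\ell^-$ and hence below the segment $uc$, contradicting (A).
\end{enumerate}
Next let $u$ be the vertex of $R(c,f)$ adjacent to $c$. We claim that $u$ is on or below $\ell^+$. Suppose it is strictly above, so that $u$ and $v$ are different points. Note that $f$ equals or precedes $v$, because $f$ is in the window of $c$ and $c$ precedes $v$.
\begin{enumerate}
\item[$\bullet$] Suppose $u$ is to the left of $v$. As $u$ equals or precedes $f$, it precedes $v$. Again $u$ is a lower point of $(y,v)$, which is impossible.
\item[$\bullet$] Suppose $u$ is to the right of $v$. Then $f\neq v$, and $v$ is an upper point of $(c,f)$. But $v$ is on or below $\ell^+$ and hence below the segment $cu$, contradicting (A).
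\end{enumerate}
Thus the last slope of $R(z,c)$ is at least the slope of $\ell^-$, while the first slope of $R(c,f)$ is at most the slope of $\ell^+$.
\end{proof}

We also record two consequences of condition (C).

\begin{lemma}\label{indices}
Assume (C), and let $0\leq j\leq m$.
\begin{enumerate}
\item[(1)] Every interior point in $F_j$ has index at most $\Lambda+1-D_j$.
\item[(2)] The copy $Y_{\Lambda+2}$ has index $\Lambda+2-D_j$ in $F_j$. No copy with a larger subscript occurs in the windows of $p_1,\dots,p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $j=0$. In step $j$, the new entry $p_j$ receives the index $t_j+1\leq\Lambda+1-D_j$, and the index of every entry after it changes by $1-w_j$. This proves (1) by induction. The last index in the window of $p_j$ is $t_j+w_j+1\leq\Lambda+2-D_{j-1}$. Hence the window ends at or before $Y_{\Lambda+2}$, and (2) follows by induction as well.
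\end{proof}

We can now verify that sliding preserves all three conditions.

\begin{proposition}\label{slide}
If $t$ is admissible and $p_j$ is a bend of some roof, then sliding $p_j$ produces an admissible vector.
\end{proposition}

\begin{proof}
Write $c=p_j$ and $b=w_j$. Unless marked as new, all data refer to the vector $t$ before the slide. Let $f_0,f_1,\dots,f_{b+2}$ be the consecutive entries of $F_{j-1}$ starting at index $t_j$. The slide does not affect $F_0,\dots,F_{j-1}$, and it changes $F_j$ by
\[
(\dots,f_0,\ c,\ f_{b+1},\ f_{b+2},\dots)
\quad\longmapsto\quad
(\dots,f_0,\ f_1,\ c,\ f_{b+2},\dots).
\]
The later lists and windows therefore change by the simultaneous substitution $c\mapsto f_1$ and $f_{b+1}\mapsto c$. This description includes the case $b=0$.

We first check (A). Every new link is an old link with the same upper and lower points, apart from those of the following three kinds.
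\begin{enumerate}
\item[(i)] The link $(c,f_{b+2})$. There is an old link $(z,f_{b+2})$ with $z$ to the left of $c$, since $f_{b+2}$ is an inner entry of a later window. The point $c$ is a lower point of that link, and the two links have the same upper and lower points to the right of $c$. So the new roof lies on or below the old one, and (A) is inherited.
\item[(ii)] A link $(z,c)$ replacing $(z,f_{b+1})$. Here $c$ is a lower point of the old link, and the two links have the same upper and lower points to the left of $c$. Again the new roof lies on or below the old one.
\item[(iii)] A link $(z,f_1)$ replacing $(z,c)$. Its lower points are those of the old links $(z,c)$ and $(c,f_1)$. Its upper points are those of the same two links, together with $c$. By Lemma \ref{bend}, the path $R(z,c)\cup R(c,f_1)$ is a cap having $c$ as a vertex. The new roof is the upper hull of points on or below this cap, none of which is $c$. It therefore lies on or below the cap, and passes strictly below $c$.
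\end{enumerate}
This proves (A). In cases (ii) and (iii) the first slope of the roof does not increase. Moreover, the substitution takes inner entries to inner entries. Consequently the caps $\Pi_k$ with $k\neq j$ still satisfy (B).

To define the new cap at $c$, let $p_i$ be the point whose old window has $c$ as an inner entry, and set
\[
\Pi:=\Pi_i\cup R(p_i,c).
\]
This is a cap by (B1). Lemma \ref{bend} shows that
\begin{equation}\label{extend}
\Pi\cup R(c,f_k)\text{ is a cap for }1\leq k\leq b+1.
\end{equation}
The new inner entries at $c$ are $f_2,\dots,f_{b+1}$, so $\Pi$ satisfies (B1).

For (B2), suppose $X\notin\Pi$, so that $i\leq m$. Let $B$ be the set of lower points of the old link $(p_i,c)$. The index of $c$ in $F_{i-1}$ is $t_j+1-\sum_{p_k\in B}(w_k-1)$. This index is at most $t_i+w_i$, since $c$ is an inner entry. By (A), the set $\Pi^\downarrow$ is the disjoint union of $\Pi_i^\downarrow$, $\{p_i\}$, and $B$. As $|\Pi|\geq|\Pi_i|+1$, we obtain
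\begin{equation}\label{new-t}
t_j+1\ \leq\ s(\Pi_i)+1+(w_i-1)+\sum_{p_k\in B}(w_k-1)\ \leq\ s(\Pi),
\end{equation}
which is (B2) for the new vector.

It remains to check (C). If $f_{b+1}$ is an interior point, then Lemma \ref{indices}(1), applied to $F_{j-1}$, gives $t_j+b+1\leq\Lambda+1-D_{j-1}$. This is equivalent to $(t_j+1)+D_j\leq\Lambda$. Otherwise $f_{b+1}$ is a copy of $Y$, and $\Pi\cup\{Y\}$ is a cap by (\ref{extend}). Since $c$ is below the segment $XY$, this cap cannot contain $X$. Thus $\Pi$ is an arc over $YS$, and (\ref{new-t}) gives $t_j+1\leq\beta$. Condition (C) now follows from (\ref{Lambda}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree-thm}]
Start from the zero vector and slide bends for as long as there are any. Condition (C) bounds every coordinate, so the process stops. At that time every roof is a segment. By (A) and general position, the upper points of each link are strictly above its segment and the lower points are strictly below. Let $G$ be the graph which joins $p_j$ to the points in its window, for each $j\leq m$.

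We claim that $G$ is plane. Consider edges $p_iv$ and $p_jv'$ with $i>j$ and no common endpoint. They cannot meet unless $v\neq S$ and $v$ is to the right of $p_j$, in which case $v$ belongs to both $F_{j-1}$ and $F_j$. Suppose $v'$ precedes $v$. By Observation \ref{order}, the point $p_j$ is below the segment $p_iv$. If $v'=S$, the edges are therefore disjoint. If $v'$ is to the left of $v$, then $v'$ is a lower point of $(p_i,v)$. If $v'$ is to the right of $v$, then $v$ is an upper point of $(p_j,v')$. In each of the last two cases, $p_jv'$ is strictly below $p_iv$ at both ends of their common range of $x$-coordinates, so the edges are disjoint. When $v$ precedes $v'$ we have $v'\neq S$, and the same argument applies with above and below exchanged.

Finally we count the missing edges. A window containing $k\geq1$ copies loses $k-1$ edges when the copies are identified, and other windows lose nothing. The copies in the window of $p_j$ are consecutive. Indeed, an interior point listed between two of them would be an upper point of one link and a lower point of the other, although both links are drawn as the segment $p_jY$.

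Now consider the number of adjacent pairs in $F_j$ whose members both belong to $\{Y_1,\dots,Y_{\Lambda+2}\}$. This number is $\Lambda+1$ when $j=0$, and no step creates such a pair. By Lemma \ref{indices}(2), a step whose window contains $k\geq1$ copies destroys $k-1$ such pairs. The total loss is therefore at most $\Lambda+1$.
\end{proof}

\section{From degrees to numbers of graphs}\label{counting}

Fix $\lambda>0$ and write $\gamma=\gamma_\lambda$. It is useful to set $\rho:=\sqrt{\lambda/(1+\lambda)}$, so that
\begin{equation}\label{rho}
1+\lambda=\frac1{1-\rho^2}
\qquad\text{and}\qquad
\gamma=(1+\lambda)^2\,\frac{1+\rho}{1-\rho}=\frac{1+\lambda}{(1-\rho)^2}.
\end{equation}
Define $a_0:=1$ and $a_d:=\lambda(1+\lambda)^{d-1}$ for $d\geq1$. These numbers satisfy
\begin{equation}\label{a}
a_0+a_1+\dots+a_k=(1+\lambda)^k
\qquad\text{and}\qquad
a_{d+1}\leq(1+\lambda)a_d.
\end{equation}
For $d\in\NN^m$ we write $a(d):=a_{d_1}\cdots a_{d_m}$.

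In the next lemma, $E_1,\dots,E_m$ may be any disjoint finite sets. The \emph{type} of a subset $G$ of their union is the vector $(|G\cap E_1|,\dots,|G\cap E_m|)$.

\begin{lemma}\label{compression}
Let $\cF$ be a family of subsets of $E_1\cup\dots\cup E_m$ which is closed under taking subsets, and let $T$ be the set of types of its members. Then
\[
\sum_{G\in\cF}\lambda^{|G|}\geq\sum_{d\in T}a(d).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For each $H\in\cF$ disjoint from $E_m$, choose a largest subset of $E_m$ whose union with $H$ belongs to $\cF$, and let $k(H)$ be its size. Switching these $k(H)$ elements on and off gives members of $\cF$ of total weight $\lambda^{|H|}(1+\lambda)^{k(H)}$. Different sets $H$ give different members. Writing $\cF_k:=\{H:k(H)\geq k\}$, we deduce from (\ref{a}) that
\[
\sum_{G\in\cF}\lambda^{|G|}\geq\sum_{k\geq0}a_k\sum_{H\in\cF_k}\lambda^{|H|}.
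\]
Each $\cF_k$ is closed under taking subsets, and its types are exactly the vectors $d'\in\NN^{m-1}$ with $(d',k)\in T$. The result follows by induction.
\end{proof}

For a triangle $\Delta$, let $Z(\Delta)$ be the sum of $\lambda^{|G|}$ over the plane graphs $G$ contained in $\Delta$ which use none of its three sides. The empty graph shows that $Z(\Delta)\geq1$. Applying Theorem \ref{degree-thm} to a random degree sequence gives the following estimate.

\begin{proposition}\label{triangle-count}
For every $\varepsilon>0$ there is a constant $C_1=C_1(\lambda,\varepsilon)>0$ such that every triangle $\Delta$ with $m$ interior points satisfies
\[
\log Z(\Delta)\geq(\log\gamma-\varepsilon)m-C_1\bigl(\kappa(\Delta)+1\bigr).
\]
\end{proposition}

\begin{proof}
It suffices to find $\eta>0$ and $m_0$, depending only on $\lambda$ and $\varepsilon$, such that $Z(\Delta)\geq\gamma^me^{-\varepsilon m}$ whenever $m\geq m_0$ and $\kappa(\Delta)\leq\eta m$. The remaining cases then follow from $Z(\Delta)\geq1$, with $C_1=\max(m_0,1/\eta)\log\gamma$. Put $\Delta$ in standard position so that $YS$ is a side attaining the minimum in the definition of $\kappa(\Delta)$.

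For $k\in\NN$ let $\omega(k):=\max(k-2,0)$, and consider the series
\[
A(z):=\sum_{k\geq0}a_kz^{\omega(k)}=\frac{(1+\lambda)^2(1-z)}{1-(1+\lambda)z}.
\]
Fix $z:=1-\rho$. Then $(1+\lambda)z=1/(1+\rho)<1$, and (\ref{rho}) gives
\[
A(z)=\gamma z
\qquad\text{and}\qquad
\frac{zA'(z)}{A(z)}=\frac1\rho-\frac{1-\rho}\rho=1.
\]
Choose $d_1,\dots,d_m$ independently, each taking the value $k$ with probability $a_kz^{\omega(k)}/A(z)$, and put $w_j:=\omega(d_j)$. The variables $w_j-1$ have mean zero, and their moment generating function is finite near zero. If $\pi(d)$ is the probability of the vector $d$, then
\begin{equation}\label{weight}
a(d)=\pi(d)\,\gamma^m z^{-D_m}.
\end{equation}

Let $\delta>0$. There is a $\theta>0$ for which $\mathbb{E}\,e^{\pm\theta(w_j-1)}\leq e^{\theta\delta/2}$. By Markov's inequality, every set $J\subset\{1,\dots,m\}$ satisfies
\[
\mathbb{P}\Bigl(\,\Bigl|\sum_{j\in J}(w_j-1)\Bigr|>\delta m\Bigr)\leq2e^{-\theta\delta m/2}.
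\]
Choose $0<\eta\leq\delta$ so small that $\sum_{k\leq\eta m}\binom mk\leq e^{\theta\delta m/4}$ for all $m$. Assume that $\kappa(\Delta)\leq\eta m$. Then there are at most $e^{\theta\delta m/4}$ arcs over $YS$.

Call $d$ \emph{balanced} if $|\sum_{j\in J}(w_j-1)|\leq\delta m$ whenever $J$ is an initial interval of $\{1,\dots,m\}$, or is the set of indices of $\Pi^\downarrow$ for a nonempty arc $\Pi$ over $YS$. By the union bound, the balanced vectors have total probability at least $1/2$ when $m$ is large. Hence (\ref{weight}) gives
\[
\sum_{d\text{ balanced}}a(d)\geq\tfrac12\gamma^mz^{\delta m}.
\]

If $d$ is balanced then $\Lambda\leq(\eta+2\delta)m$. For large $m$ we therefore have $\Lambda+1\leq r:=\lfloor4\delta m\rfloor$. Take the graph supplied by Theorem \ref{degree-thm}, and for each $j$ delete edges of $E_j$, if necessary, until only $d_j$ remain. Since $d_j\leq w_j+2$, the type $d'$ of the resulting plane graph satisfies
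\[
d'_j\leq d_j\text{ for all }j
\qquad\text{and}\qquad
\sum_j(d_j-d'_j)\leq r.
\]
By (\ref{a}) we have $a(d')\geq(1+\lambda)^{-r}a(d)$. A given $d'$ arises from at most $\binom{m+r}r$ vectors $d$. Applying Lemma \ref{compression} to the plane graphs in $E_1\cup\dots\cup E_m$, we conclude that
\[
Z(\Delta)\geq\tfrac12\,\gamma^m z^{\delta m}(1+\lambda)^{-r}\binom{m+r}r^{-1}.
\]
This is at least $\gamma^me^{-\varepsilon m}$ if $\delta$ is chosen small enough and $m$ is then taken large enough.
\end{proof}

\section{Dissections with short arcs}\label{dissections}

Proposition \ref{triangle-count} says nothing about a triangle which has long arcs over all three sides. We deal with such triangles by cutting them up. A \emph{dissection} of $\Delta$ is a finite set of triangles, with corners in $P$ and disjoint interiors, whose union is $\Delta$. The goal of this section is the following statement.

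\begin{theorem}\label{dissection-thm}
For every $\varepsilon>0$ there is an integer $N$ such that every triangle $\Delta$ has a dissection into at most $N$ triangles $\Delta_i$ with $\sum_i\kappa(\Delta_i)\leq\varepsilon|P_\Delta|$.
\end{theorem}

We first treat sets which are covered by a bounded number of cups and caps. For these, the next lemma finds one suitable triangle containing a fixed proportion of the points.

\begin{lemma}\label{extract}
For all $L,k\in\NN$ and $0<\eta<1$ there are $0<\varphi\leq1$ and $m_0\geq1$ with the following property. Let $\Delta$ be in standard position, and let $U\subset P$ be such that $U_\Delta$ has $m\geq m_0$ points and is covered by $L$ cups and $k$ caps. Then some triangle $\Delta'\subset\Delta$ satisfies
\[
|U_{\Delta'}|\geq\varphi m
\qquad\text{and}\qquad
\kappa(\Delta',U)\leq\eta|U_{\Delta'}|.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, and assume throughout that $m$ is large in terms of $L$, $k$, and $\eta$. By Observation \ref{arcs}, an arc over a vertical side is a cap, and so it has at most $2L$ points in the given cups. If $k=0$ we may therefore take $\Delta'=\Delta$.

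Let $k\geq1$. We may assume that $\kappa(\Delta,U)>\eta m$. In particular, there is an arc $K\subset U$ over $XY$ with more than $\eta m$ points. Put $r:=4k^2+1$. Choose points $q_0=X,q_1,\dots,q_r=Y$ from left to right on the cup $\{X\}\cup K\cup\{Y\}$, with at least $\eta m/(2r)$ points of $K$ strictly between each consecutive pair. Let $s_i$ be the slope of $q_{i-1}q_i$, so that $s_1<\dots<s_r$. The triangle $\Delta_i$ with corners $q_{i-1},q_i,S$ has at least $\eta m/(2r)$ points of $U$ in its interior.

We are done if $\kappa(\Delta_i,U)\leq\eta|U_{\Delta_i}|$ for some $i$. Otherwise each $\Delta_i$ has arcs in $U$ of size greater than $\eta^2m/(2r)$ over both of its vertical sides. Discard their points in the given cups, and pass to a largest part lying in one of the given caps. We obtain an arc $A_i$ over $q_iS$ and an arc $B_i$ over $q_{i-1}S$, each contained in one of the $k$ caps, with
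\[
|A_i|,\ |B_i|\ \geq\ \frac{\eta^2m}{4rk}\ \geq\ 2.
\]
Since $A_i\cup\{q_i\}$ is a cap and $A_i$ lies below $q_{i-1}q_i$, all slopes within $A_i$ are greater than $s_i$. Similarly, all slopes within $B_i$ are less than $s_i$.

There are only $k^2$ ordered pairs of caps. Hence there are five indices for which the sets $A_i$ lie in a common cap $A$ and the sets $B_i$ lie in a common cap $B$. Relabel these indices $1,\dots,5$ in increasing order, and define $g(x,y):=y-s_5x$. The last slope of the cap $A_1\cup\dots\cup A_5$ is greater than $s_5$, so $g$ strictly increases along this cap. The first slope of $B_1\cup\dots\cup B_5$ is less than $s_1<s_5$, so $g$ strictly decreases along that one. Choose points $u_i\in A_i$ and $v_i\in B_i$. There are two cases.
\begin{enumerate}
\item[$\bullet$] Suppose $g(u_3)\leq g(v_3)$. Then each $u\in A_2$ has $g(u)<g(v_3)<g(v_1)$, so $A_2$ lies in the interior of the triangle $v_1v_3S$. No point of the cap $B$ lies in the interior of this triangle.
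\item[$\bullet$] Suppose $g(v_3)<g(u_3)$. Then each $v\in B_4$ has $g(v)<g(u_3)<g(u_5)$, so $B_4$ lies in the interior of the triangle $u_3u_5S$. No point of the cap $A$ lies in the interior of this triangle.
\end{enumerate}
In either case we have found a triangle in standard position whose interior contains at least $\eta^2m/(4rk)$ points of $U$, all covered by $L$ cups and $k-1$ caps. The inductive hypothesis applies to it.
\end{proof}

Repeated use of this lemma accounts for nearly all of the points.

\begin{lemma}\label{iterate}
For all $L\geq1$ and $0<\eta<1$ there is an integer $N(L,\eta)$ with the following property. If $U\subset P_\Delta$ is a union of $L$ sets in convex position, then $\Delta$ has a dissection into at most $N(L,\eta)$ triangles $\Delta_i$ with $\sum_i\kappa(\Delta_i,U)\leq2\eta|U|$.
\end{lemma}

\begin{proof}
In any triangle in standard position, a set of interior points in convex position is the union of a cup and a cap. So Lemma \ref{extract} applies with $k=L$ to every triangle in $\Delta$ having enough points of $U$. Let $\varphi$ and $m_0$ be its constants, and choose $R\geq1$ with $(1-\varphi)^R\leq\eta$.

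Declare $\Delta$ to be \emph{active}. In each of $R$ rounds, process every active triangle as follows. If it has fewer than $m_0$ interior points in $U$, triangulate it using all these points and retire the resulting triangles. There are at most $2m_0$ of them, and their interiors contain no points of $U$. Otherwise take the triangle $\Delta'$ from Lemma \ref{extract}. Extend $\Delta'$ to a triangulation of the active triangle whose vertices are the corners of these two triangles. This gives at most seven triangles. Retire $\Delta'$ and make the others active.

The final number of triangles is bounded in terms of $R$ and $m_0$. The retired triangles contribute at most $\eta|U|$ to $\sum_i\kappa(\Delta_i,U)$. Those still active have at most $(1-\varphi)^R|U|\leq\eta|U|$ points of $U$ in their interiors, and so they also contribute at most $\eta|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dissection-thm}]
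Let $m=|P_\Delta|$. Choose an integer $M\geq\max(2,4/\varepsilon)$ and put $\eta:=1/M$. Partition $P_\Delta$ greedily into sets $K_1,K_2,\dots$, where each $K_j$ is a largest subset in convex position of the points not yet used. We allow these sets to be empty. Their sizes are nonincreasing, so $|K_j|\leq m/j$.

Define $L_0:=1$ and $L_{s+1}:=L_s+M\cdot N(L_s,\eta)$. For some $s$ with $0\leq s<M$, the set
\[
V:=\bigcup_{L_s<j\leq L_{s+1}}K_j
\]
has at most $\eta m$ points. Let $U:=K_1\cup\dots\cup K_{L_s}$ and $W:=P_\Delta\setminus(U\cup V)$. By the greedy choice, a subset of $W$ in convex position has at most $m/L_{s+1}$ points.

Take the dissection which Lemma \ref{iterate} provides for $U$. In each of its triangles, consider a side attaining the minimum in $\kappa(\Delta_i,U)$. Splitting an arc over this side into its parts in $U$, $V$, and $W$ shows that
\[
\kappa(\Delta_i)\leq\kappa(\Delta_i,U)+|V_{\Delta_i}|+m/L_{s+1}.
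\]
Summing over the at most $N(L_s,\eta)\leq\eta L_{s+1}$ triangles gives $\sum_i\kappa(\Delta_i)\leq4\eta m\leq\varepsilon m$. The number of triangles is at most $L_M$, which depends only on $\varepsilon$.
\end{proof}

\section{Point sets with small hulls}\label{last}

The lower bound now follows by counting graphs separately in each triangle of a dissection.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\varepsilon<\log\gamma$. Let $C_1$ be the constant of Proposition \ref{triangle-count} for $\varepsilon/2$, and let $N$ be the constant of Theorem \ref{dissection-thm} for $\varepsilon/(2C_1)$. Triangulate the convex hull of $P$ using its hull points, and dissect each of the resulting $h-2$ triangles. This produces at most $Nh$ triangles $\Delta_i$ with
\[
\sum_i\kappa(\Delta_i)\leq\frac{\varepsilon n}{2C_1}.
\]
By general position, each point of $P$ is an interior point or a corner of one of them. Thus they have at least $n-3Nh$ interior points in total.

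Choose in each $\Delta_i$ a plane graph which uses none of its sides. The union of these graphs is plane and determines the choices. Hence $\pg_\lambda(P)\geq\prod_iZ(\Delta_i)$, and Proposition \ref{triangle-count} gives
\[
\log\pg_\lambda(P)\geq\Bigl(\log\gamma-\frac\varepsilon2\Bigr)(n-3Nh)-\frac{\varepsilon n}2-C_1Nh.
\]
The theorem follows with $C=N(3\log\gamma+C_1)$.
\end{proof}

To finish, we extend the example from the introduction to all hull sizes.

\begin{proposition}\label{upper}
For $3\leq h\leq n$ there is a set $P$ of $n$ points with $h$ hull points such that $\pg_\lambda(P)\leq(1+\lambda)^{2-h}\gamma_\lambda^{\,n}$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
First let $Q$ be a set of $n$ points in convex position, numbered in order around the hull. Since $\lambda=\sum_{k\geq1}\rho^{2k}$, the number $\pg_\lambda(Q)$ is the sum of $\rho^{2|G|}$ over the noncrossing loopless multigraphs $G$ on $Q$. Such a multigraph is determined by the numbers $\ell_j$ and $r_j$ of edges joining each point $j$ to earlier and to later points. Indeed, writing $\ell_j$ closing brackets and then $r_j$ opening brackets for each $j$ in turn, one recovers the edges by matching the brackets. As $2|G|=\sum_j(\ell_j+r_j)$, it follows that
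\[
\pg_\lambda(Q)\leq(1-\rho)^{-2n}.
\]

Now take a convex $h$-gon with consecutive vertices $u,p,v$. Draw a strictly convex curve from $u$ to $v$ inside the triangle $upv$, and add $n-h$ points on this curve very close to $u$, keeping general position. The resulting set $P$ has $h$ hull points, and $P\setminus\{p\}$ is in convex position. Let $e$ be the segment joining $v$ to the last added point along the curve, or to $u$ if $n=h$. Because the added points are close to $u$, every segment from $p$ to a hull point other than $u$ and $v$ enters the convex hull of $P\setminus\{p\}$ through $e$.

Given a plane graph on $P$, delete its edges from $p$ to $u$, to $v$, and to the added points. What remains is noncrossing for the cyclic order obtained by inserting $p$ between the ends of $e$, since two remaining edges whose ends alternate in this order would cross in $P$. There are $n-h+2$ segments which may have been deleted. Using (\ref{rho}), we conclude that
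\[
\pg_\lambda(P)\leq(1+\lambda)^{n-h+2}(1-\rho)^{-2n}=(1+\lambda)^{2-h}\gamma_\lambda^{\,n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
If $h(n)=o(n)$, then Theorem \ref{main} and Proposition \ref{upper} show that the minimum is $\gamma_\lambda^{\,n+o(n)}$. If instead $h(n)\geq\alpha n$ for some $\alpha>0$ and infinitely many $n$, then Proposition \ref{upper} gives an exponentially smaller upper bound for those $n$. The last assertion holds because $\gamma_1>23.31$.
\end{proof}

\end{document}
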